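\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{One dimensional motion at large $N$: the sum of the planar
diagrams for fermions in a gauge field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider $N$ species of two dimensional fermions on one patch of the
Fermi line, coupled to a Landau damped gauge field.
In scaled variables $N$ enters each diagram for the Green's function only
through a phase.
At $N\to0$ the phase disappears and the bosonization result follows.
At $N\to\infty$ it selects infinitely many planar diagrams, whose sum has
been unknown.
We show that they describe a chain of particles and holes moving along
straight lines, and reduce their sum to a closed linear transport equation.
The sum converges absolutely at every distance and frequency.
It gives a non-negative spectral function and a Matsubara self energy that
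stays between two constant multiples of $\omega^{2/3}/N$ at all momenta,
including the Fermi line.
\end{abstract}
\maketitle

A Fermi line coupled to a transverse gauge field is the standard example of
a metal without quasiparticles.
It is used to describe spin liquids with gapless spinons \cite{spin} and the
half filled Landau level \cite{hlr}.
A gauge fluctuation acts mostly on the fermions whose velocity is
perpendicular to its wave vector, so the basic problem is that of a single
patch of the Fermi line.
Theories of this kind also describe critical chiral metals \cite{surlee}.

Let $x$ be normal to the patch and $y$ tangent to it.
In suitable units the Lagrangian is
\begin{equation}
{\cal L}=\sum_{\alpha=1}^N f_\alpha^\dagger
\left(\eta\partial_\tau-i\partial_x-\tfrac12\partial_y^2+a\right)f_\alpha
+\frac{N\chi}{2}(\partial_ya)^2 ,
\label{model}
\end{equation}
with $\eta>0$.
The polarization bubble adds $N|\Omega|/4\pi|q|$ to the inverse gauge
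propagator, where $q$ is the momentum along $y$.
We let this be a fraction $\zeta\in(0,1]$ of the total damping and attribute
the rest to a Gaussian bath.
The model (\ref{model}) itself has $\zeta=1$.
Keeping the antipodal patch through its bubble alone gives $\zeta=1/2$.
If the unit of time is chosen so that $4\pi\zeta\chi=1$, the gauge
propagator is
\begin{equation}
D=\frac{4\pi\zeta}{N}\,|q|\,d(\Omega,q),\qquad
d(\Omega,q)=\frac{1}{|\Omega|+|q|^3}.
\label{D}
\end{equation}
For $\omega>0$ the first order self energy is $-i\Sigma_1$, where
\begin{equation}
\Sigma_1=\frac{\zeta\sigma(\omega)}{\pi N},\quad
\sigma(\omega)=\int_0^\omega\!d\Omega\!\int\!dq\,|q|\,d
=\frac{2\pi}{\sqrt3}\,\omega^{2/3}.
\end{equation}
With $\xi=k_x+k_y^2/2$ and $u=\Sigma_1(\omega)x$, we write the full Green's
function as
\begin{equation}
G(\xi,\omega)=i\int_0^\infty dx\,e^{-(\eta\omega+i\xi)x}\,g_N(u).
\label{G}
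\end{equation}
Keeping only $\Sigma_1$ amounts to $g_N=e^{-u}$.

Ioffe, Lidsky and Altshuler \cite{ila} found that the motion becomes one
dimensional at $N\to0$ and obtained $G$ by bosonization.
In the representation (\ref{G}) their result reads
\begin{equation}
g_0(u)=\sum_{n=0}^\infty\frac{[-\Gamma(5/3)u]^n}{n!\,\Gamma(1+2n/3)}.
\label{g0}
\end{equation}
This limit is formal, and its spectral function is not positive \cite{sms}.
At large $N$ the first order result was long thought to be sufficient
\cite{ila,largeN}.
Lee \cite{lee} showed that it is not: for $|\xi|\lesssim\Sigma_1$ all planar
diagrams are of the same order.
He found each of them finite, and concluded that the exponent $2/3$ survives
provided that their sum is finite too.
Sur and Lee \cite{surlee} obtained the exponents of the chiral theory from
the ultraviolet finiteness of its Wilsonian action, but not the Green's
function.
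Controlled calculations have been made by changing the gauge dispersion, the
dimension or the flavor structure \cite{modified}.
To our knowledge the planar diagrams of (\ref{model}) have not been summed,
nor has their sum been shown to exist.

Here we carry out this summation.
As is usual for a planar limit, we take $N\to\infty$ in each diagram, at
fixed $u$, and then add the diagrams.
The sum $g(u)$ is one component of the solution of a closed linear transport
equation, Eq.~(\ref{chain}) below.
It is an entire function:
\begin{equation}
g(u)=\sum_{n=0}^\infty c_nu^n,\qquad
|c_n|\le\frac{400^n}{(n!)^{2/3}} .
\label{entire}
\end{equation}
Each $c_n$ is a finite sum of explicit integrals, and the bound holds even
if all integrands are replaced by their moduli.
The series begins with
\begin{equation}
g(u)=1-u+\left(\tfrac12+b\right)u^2+\dots,\qquad 0<b<\frac{3\zeta}{28},
\label{second}
\end{equation}
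so $g$ is neither $e^{-u}$ nor $g_0$.

The planar sum obeys
\begin{equation}
|g(u)|\le1\quad\mbox{for}\quad|\arg u|\le\pi/3 .
\label{sector}
\end{equation}
The edges of this sector correspond to real frequencies, and there the
spectral function is non-negative.
In momentum space we find
\begin{equation}
\begin{gathered}
G^{-1}=\xi-i\eta\omega-i\Sigma_1(\omega)S(\lambda),\quad
\lambda=\frac{\eta\omega+i\xi}{\Sigma_1(\omega)},\\
0<C_1\le{\rm Re}\,S\le|S|\le C_2
\end{gathered}
\label{S}
\end{equation}
for all ${\rm Re}\,\lambda>0$, with numerical constants $C_1$ and $C_2$.
Thus the proviso of Ref.~\cite{lee} is satisfied.
Summing the planar diagrams produces no new power or logarithm of $\omega$ on
the Fermi line, and it does not restore the quasiparticle.

We begin the derivation at arbitrary $N$, using the $(x,\omega)$
representation of Ref.~\cite{surlee}.
The free propagator with frequency $\nu$ and transverse momentum $p$ is
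$i\,{\rm sgn}(\nu)\,\theta(\nu x)\exp(-\eta\nu x-ip^2x/2)$.
Since $D$ does not depend on $q_x$, each gauge line $e$ sits at a single
point $x_e$.
We call the piece of a fermion line between two vertices a segment.
Segments with $\nu>0$ (particles) run to the right, and those with $\nu<0$
(holes) run to the left.

Frequency conservation means that $|\nu|$ is a positive flow from $0$ to
$x$.
Therefore all $x_e$ lie in $(0,x)$, and no gauge line has its four segments
on one side.
The values of $|\nu|$ in any cross section add up to $\omega$, so $\eta$
appears only in the factor shown in (\ref{G}).
A segment of zero length occurs only inside a first order self energy.
With $\theta(0)=1/2$ this insertion gives $-\Sigma_1(|\nu|)dx$ on a segment
$\nu$.
Equivalently, its inner frequency runs between $0$ and $\nu$.

In the interaction picture for the transverse motion a vertex is the
operator $\exp[iq(\hat y+\hat px)]$.
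A product of such operators is an operator of the same form times a phase,
and its trace is that phase times $2\pi\delta(\sum q)\delta(\sum qx)$.
Put $X=\zeta x/\pi N$, so that $u=\sigma(\omega)X$, and $w_e=q_eX_e$.
A gauge line then contributes $d(\Omega,q)\,dq\,dw\,d\Omega$, and a fermion
loop contributes
$-2\zeta\,\delta(\sum q)\delta(\sum w)\delta(\sum\Omega)\,d\nu$.

Consider a diagram with $V$ gauge lines and $L$ loops.
Let $H$ be the graph whose nodes are its $L+1$ fermion lines and whose edges
are its gauge lines, ordered around each node as in the diagram.
Both $q_e$ and $w_e$ are conserved flows on $H$, with $n=V-L$ independent
components each.
The contribution to $g_N$ is
\begin{equation}
\begin{split}
I_H=(2\zeta)^L\int&d^nq\,d^nw\,d^V\!\nu\;(-1)^{n+n_h}\\
&\times e^{i\pi N\Phi/\zeta}\prod_e d(\Omega_e,q_e).
\end{split}
\label{rule}
\end{equation}
Here $n_h$ is the number of hole segments.
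The integral is over the region where the direction of every segment agrees
with the sign of its frequency.
Up to an overall sign, $\Phi$ is the sum over the fermion lines of
$\frac12\sum_{i<j}(q_iw_j-q_jw_i)$, with the vertices numbered along the
line.
Tadpoles are absorbed in the position of the Fermi line, and bubbles are
contained in $D$.
Every remaining loop has at least three vertices, so $V\le3n$ and there are
finitely many diagrams for each $n$.

The integral (\ref{rule}) converges absolutely.
At the rightmost point of a loop a particle and a hole annihilate into a
gauge line $e$.
At fixed gauge frequencies the loop frequency therefore covers an interval
no longer than $|\Omega_e|$, and $2\zeta|\Omega_e|d\le2$.
The other end of $e$ lies on a fermion line that continues further to the
right.
Hence these $L$ gauge lines form a spanning tree of $H$.
The other $n$ lines have independent $q$, $X$ and $|\Omega|\le\omega$, and
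each gives at most $2\sigma(\omega)X=2u$.
There are at most $2^V$ trees, so $|I_H|\le2^{V+L}(2u)^n$.

The same estimate removes all polarization insertions other than the bubble
(for planar ones see Ref.~\cite{lee}).
The $\delta$ functions put the two outer gauge lines of an irreducible
insertion at the same $X$, and its inner gauge lines must lie between them.
If it has $L'$ loops, it has at least $L'$ inner lines, of which at most
$L'-1$ belong to the tree.
When the $\delta$ functions are given a small width, an independent $X$ is
thus confined to an interval that shrinks with this width.
So these diagrams vanish, and in all others the $X_e$ are generically
distinct.

In (\ref{rule}) $N$ occurs only in the phase.
At $N\to0$ the phase can be dropped and we obtain the one dimensional theory
of Ref.~\cite{ila}.
Its loops cancel \cite{dl}, and the result is (\ref{g0}).
As a check, the diagram with two crossed gauge lines gives
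$-\frac12u^2[1-\Gamma(5/3)^2/\Gamma(7/3)]$.
Together with $u^2/2$ from two self energy insertions, this is the second
order term of (\ref{g0}).

For $N\to\infty$ we note that $\Phi$ is the phase of noncommutative field
theory, with momenta $(q,w)$; a related analogy was drawn in
Ref.~\cite{surlee}.
This phase is unchanged by contracting an edge between two different nodes
\cite{filk}.
Contracting a spanning tree leaves one node with $n$ chords, and
$\Phi=\sum\pm(q_ew_{e'}-q_{e'}w_e)$, summed over the pairs of chords that
cross.
The variables of the chords are independent.
Hence $\Phi\equiv0$ if $H$ is planar, and otherwise $\Phi$ is a nonconstant
polynomial.
In the second case $I_H\to0$ by the Riemann--Lebesgue lemma.
This reproduces Lee's selection of the planar diagrams and gives their
limiting values, which are (\ref{rule}) with $\Phi=0$.

A planar $H$ has $n+1$ faces, and a conserved flow is a difference of
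numbers attached to the faces.
For an edge between the faces $f$ and $f'$ we write $q_e=p_f-p_{f'}$ and
$w_e=y_{f'}-y_f$, with $p=y=0$ on the face that contains the external ends.
Then $d^nq\,d^nw=\prod_fdp_f\,dy_f$.
Each face defines a straight line $y_f+p_fX$, which we call a track.
The point $X_e=w_e/q_e$ is where the two tracks of $e$ cross.

Set the self energy insertions aside for a moment, shrink the gauge lines to
points, and direct every segment toward larger $X$.
This gives a plane acyclic graph with one source and one sink, both on its
outer face.
Such a graph can be drawn without crossings so that each point has its
assigned $X$ and each segment is monotone in $X$; each face is then bounded
by two monotone paths \cite{bipolar}.
Our inner faces are alternately tracks and fermion loops.
A cross section is therefore an ordered chain of frequencies
$\nu_0,\dots,\nu_{2m}>0$ with sum $\omega$, as in light front treatments of
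planar gauge theory \cite{lightfront}.
Even indices are particles and odd indices are holes.
The external track $0$ carries $\nu_0$, and track $j\ge1$ carries
$\nu_{2j-1}$ and $\nu_{2j}$.
The pair $\nu_{2j-2},\nu_{2j-1}$ belongs to one loop.
We call it link $j$; it joins the tracks $j-1$ and $j$.

Each gauge line replaces one, two or three adjacent segments by three, two
or one.
With the self energy restored, this leaves five kinds of events, whose
weights are read off from (\ref{rule}).
In the first three a segment $\nu$ gives up a frequency $\Omega<\nu$ at the
crossing with a new track.
The slopes differ by $q$, and the weight is $|q|\,d\;dq\,d\Omega\,dX$ times
a sign.

(a) The segment takes $\Omega$ back and the chain is unchanged.
The sign is $-$.

(b) Hop: the other segment on the same track takes $\Omega$, and both move
to the new track.
The sign is $+$.

(c) Splitting: the segment moves to the new track, and a link
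$(\nu',\Omega-\nu')$ is created between the two tracks, with measure
$d\nu'$.
The sign is $+$ for a particle and $-$ for a hole.

The other two events occur when the tracks of a link of total frequency
$\Omega$ cross.
The link may also pass unchanged, with weight $1$.

(d) The link is replaced by a new one, $(\nu',\Omega-\nu')$, with weight
$-2\zeta d\;d\nu'$.

(e) Merging, the reverse of (c), has weight $\pm2\zeta d$ with the signs of
(c).

Conversely, every sequence of these events that starts and ends with $m=0$
defines exactly one planar diagram together with a point of its integration
region.
Its order $n$ is the number of events (a)--(c).

Let $\Psi_m(X)$ be the sum over the sequences that lead to a given chain
with $m$ links.
It is a density in the frequencies and in the current positions and slopes
$y_j,p_j$.
On the plane $y_j=y_{j-1}$ put $q=p_j-p_{j-1}$ and
$\Omega=\nu_{2j-2}+\nu_{2j-1}$.
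Let $\Psi^{\rm in}$ and $\Psi^{\rm out}$ be the values just before and after
the crossing, and define
\begin{align*}
B_j\Psi&=\int_0^\Omega d\nu_{2j-2}\,\Psi_m^{\rm in}
\qquad(\Omega\ \mbox{fixed}),\\
A_j\Psi&=\Psi_{m-1}(\mbox{no track }j;\ \nu_{2j}+\Omega)\\
&\quad-\Psi_{m-1}(\mbox{no track }j\!-\!1;\ \nu_{2j-3}+\Omega).
\end{align*}
In both terms of $A_j$ the link is deleted and its frequency is added to the
segment shown.
The second term is absent for $j=1$.
We write $\langle\dots\rangle$ for $\sum_m(2\zeta)^m$ times the integral
over chains.
We write $\langle\dots\rangle_j$ for $\sum_m(2\zeta)^{m-1}$ times the
integral over the plane $y_j=y_{j-1}$ with weight $|q|$, in which the link
is integrated over $\Omega$ only.
These define the adjoint $A_j^\dagger$.
The rules (a)--(e) become
\begin{equation}
\begin{gathered}
\Big(\partial_X+\sum_jp_j\partial_{y_j}\Big)\Psi
=-\sum_jA_j^\dagger\phi_j,\\
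\Psi^{\rm out}-\Psi^{\rm in}=\phi_j
=d(\Omega,q)\,\big(A_j\Psi-2\zeta B_j\Psi\big).
\end{gathered}
\label{chain}
\end{equation}
Indeed, the diagonal terms of $-A^\dagger dA$ are (a), its cross terms are
(b), and $2\zeta A^\dagger dB$ is (e).
The two terms of the jump are (c) and (d).
Starting from $\Psi_m=\delta_{m0}$ at $X=0$, we have $g(u)=\Psi_0(X)$.

At second order there is one sequence besides two events (a): a splitting, a
hop and a merging.
The hop lies between the other two events if the slopes of the two new
tracks have opposite signs.
All three signs are positive, and we get
\begin{equation}
b=\frac{3\zeta}{2\pi^2}\int
\frac{\min(\Omega_1,\Omega_2)\,p_1p_2\;d^2\Omega\,d^2p}
{(\Omega_1+p_1^3)(\Omega_2+p_2^3)\,\Delta},
\end{equation}
where $\Delta=|\Omega_1-\Omega_2|+(p_1+p_2)^3$, $0<\Omega_i<1$ and $p_i>0$.
Since $\Delta>8(p_1p_2)^{3/2}$, the integral is less than $\pi^2/14$.
This gives (\ref{second}).

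To bound the higher orders, multiply the weight of each event by the ratio
of the values of $\prod_i\nu_i^{-1/2}$ after and before it.
The product of these ratios over a complete sequence is $1$.
For a segment $\nu$, the moduli of the new weights integrate to
$\sigma(\nu)$ for (a), at most $\beta\sigma(\nu)$ for (b), and
$\pi\beta\sigma(\nu)$ for (c).
Here $\beta=\frac23\int_0^1t^{-1/3}(1-t)^{-1/2}dt<7/4$, and $\pi$ is the
integral of $[\nu'(\Omega-\nu')]^{-1/2}$.
Before the $l$th new track there are fewer than $2l$ segments, so concavity
gives $\sum_i\sigma(\nu_i)\le(2l)^{1/3}\sigma(\omega)$.

At the crossing of a link, $2(\nu_{2j-2}\nu_{2j-1})^{1/2}d\le1$.
Event (d) then contributes at most $\pi$, each of the two mergings at most
$1$, and free passage $1$.
Two straight lines cross only once.
A hop creates at most two pairs of neighboring tracks that can still cross,
and a splitting or a merging at most one.
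Mergings do not outnumber splittings, so a sequence of order $n$ has at most
$2n$ crossings of links.

None of these bounds depends on the state of the chain.
If each weight is divided by its bound, the alternatives at every step have
total modulus at most $1$.
The sum over sequences is therefore at most the product of the bounds.
The $n$ new tracks appear at ordered points, which gives $X^n/n!$, so
\[
|c_n|\le[1+(1+\pi)\beta]^n(3+\pi)^{2n}\,\frac{(2^nn!)^{1/3}}{n!}.
\]
This proves (\ref{entire}).

Next we consider the norm of $\Psi$.
Replace $d$ by $(\Omega+z|q|^3)^{-1}$ with $|z|=1$ and ${\rm Re}\,z\ge0$.
Its modulus grows by at most $\sqrt2$, so the series still converges.
Rescaling $q$ for $z>0$ and continuing each term in $z$ gives
$\Psi_0=g(z^{-2/3}u)$.
The flux through the plane $y_j=y_{j-1}$ has weight $|q|$, and $\phi_j$ does
not depend on how $\Omega$ is shared within the link.
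Thus (\ref{chain}) gives
\begin{align}
\frac{d\langle|\Psi|^2\rangle}{dX}
&=\sum_j\Big\langle2\,{\rm Re}\,\bar\phi_j(2\zeta B_j-A_j)\Psi
+2\zeta\Omega|\phi_j|^2\Big\rangle_j\nonumber\\
&=-2\sum_j\Big\langle\big[(1-\zeta)\Omega+|q|^3{\rm Re}\,z\big]
|\phi_j|^2\Big\rangle_j .
\label{norm}
\end{align}

Here and below such steps are justified by a cutoff $\delta$.
We set $d=0$ unless $|q|>\delta$ and both slopes are less than $1/\delta$ in
modulus.
We keep chains with $m\le1/\delta$.
For a link that would exceed this length we put $B_j=0$ and discard
$\Psi^{\rm out}$, which only lowers the norm.
Then (\ref{chain}) is a transport problem with bounded coefficients, and at
finite $X$ its solution is bounded and has bounded support.
The cutoff only restricts the integration region in the series, so $\Psi_0$
converges as $\delta\to0$ by dominated convergence.
The estimates below do not depend on $\delta$.

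Since the norm does not grow, $|\Psi_0|\le1$, which is (\ref{sector}).
The Laplace transform $\psi=\int_0^\infty e^{-\mu X}\Psi\,dX$,
${\rm Re}\,\mu>0$, obeys (\ref{chain}) with $\mu$ in place of $\partial_X$
and a unit source at $m=0$.
The same calculation gives
\begin{equation}
{\rm Re}\,\mu\,\langle|\psi|^2\rangle+Q\,{\rm Re}\,z\le{\rm Re}\,\psi_0,
\quad Q=\sum_j\langle|q|^3|\phi_j|^2\rangle_j ,
\label{laplace}
\end{equation}
where $\phi_j$ now denotes the transformed jump.
The continuation of $\omega^{2/3}$ to real frequencies corresponds to
$z=\pm i$.
There ${\rm Re}\,\psi_0\ge0$ says that the spectral function is
non-negative.

The bound (\ref{sector}) also makes the series usable in momentum space.
Rotating the contour in (\ref{G}) within the sector, we can make the modulus
of the integrand at most $\exp(-\sqrt3|\lambda u|/2)$.
The integral can then be cut at a finite $|u|$ with a known error, and below
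that point (\ref{entire}) converges uniformly.
No such bound holds for (\ref{g0}).
That function is entire of order $3/5<3/4$.
If it were bounded on the rays $\arg u=\pm\pi/3$, the Phragm\'en--Lindel\"of
theorem would make it constant.
This explains the negative spectral weight noticed in Ref.~\cite{sms}.

It remains to prove (\ref{S}).
Take $z=\omega=1$ and write $1/\psi_0=\mu+T$, so that $\mu=\sigma(1)\lambda$
and $T=\sigma(1)S$.
By (\ref{laplace}),
\begin{equation}
Q\le|\psi_0|^2\,{\rm Re}\,T .
\label{QT}
\end{equation}
We will show that the dissipation $Q$ controls the two quantities
\begin{align*}
P&=\langle\nu_0|\psi|^2\rangle\ge|\psi_0|^2,\\
F&=2\zeta\Big\langle\kappa\int_0^\Omega d\nu_0\,\nu_0^{1/2}
|\psi^{\rm in}|^2\Big\rangle_1,\qquad\kappa=\min(|q|,1).
\end{align*}
The second is a weighted flux into the first link.
The Schwarz inequality gives
\begin{equation}
\zeta\langle\kappa\,\Omega^{-1/2}|B_1\psi|^2\rangle_1\le F .
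\label{BF}
\end{equation}
Square the relation $A_1\psi=\phi_1/d+2\zeta B_1\psi$ and integrate it over
$K<|q|<2K$, with $K\ge1$.
The range of $\Omega$ is the value of $\nu_0$ in the shorter chain, and
$d^{-2}\le32K^3|q|^3$.
With (\ref{BF}) this yields
\begin{equation}
3K^2P\le64K^3Q+8F .
\label{PF}
\end{equation}

To bound $F$ we use a multiplier that singles out incoming waves, as in
Morawetz estimates \cite{morawetz}.
Let $W=\nu_0^{1/2}\min(|p_1|,1)\,\theta(-y_1p_1)$ for $m\ge1$, and $W=0$ for
$m=0$.
It is constant in free motion until track $1$ crosses track $0$, where it
drops to zero.
Multiply the equation for $\psi$ by $W\bar\psi$ and integrate.
For $j\ge2$, eliminate $B_j\psi$ as in (\ref{norm}) and drop the negative
terms.
This leaves
\begin{equation}
\begin{split}
F\le{}&2\,{\rm Re}\sum_{j\ge2}
\big\langle\bar\phi_j[WA_j\psi-A_j(W\psi)]\big\rangle_j\\
&-2\,{\rm Re}\big\langle\bar\phi_1A_1(W\psi)\big\rangle_1 .
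\end{split}
\label{mult}
\end{equation}
For $j\ge3$ the bracket vanishes, since $A_j$ changes neither $\nu_0$ nor
track $1$.
For $j=2$ only the second term of $A_2$ changes $W$, and by at most
$\nu_0^{1/2}\kappa$.
Since $\int dq\,\kappa^2/q^2=4$, the Schwarz inequality bounds this
contribution by $4\sqrt{QP}$.

In the last term of (\ref{mult}) we divide the range $0<\Omega<1$ into
region I, where $\Omega<|q|^{3/2}$, and region II, the rest.
In region II $\kappa=|q|$, and
\[
\int_{\rm I}\frac{d\Omega\,dq}{q^2}=6,\qquad
\int_{\rm II}\frac{d\Omega\,dq}{\Omega^{3/2}}\le16 .
\]
Region I therefore gives at most $2\sqrt{6QP}$.
In region II we insert $\phi_1=d(A_1\psi-2\zeta B_1\psi)$.
The part with $A_1\psi$ is negative.
By $d\le1/\Omega$ and (\ref{BF}), the part with $B_1\psi$ is at most
$16\sqrt{FP}$.
Hence $F\le9\sqrt{QP}+16\sqrt{FP}$, and so $F\le9Q+265P$.

Inserting this in (\ref{PF}) with $K=30$, we find that $P$ and $F$ are at
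most a numerical constant times $Q$.
Since $|\psi_0|^2\le P$, Eq.~(\ref{QT}) then bounds ${\rm Re}\,T$ from
below.
For the upper bound, the $m=0$ component of (\ref{chain}) reads
$T\psi_0=\int d\Omega\,dq\,|q|\,\phi_1$.
The same two regions give
\[
|T\psi_0|\le\sqrt{6Q}+\sigma(1)|\psi_0|+8\sqrt F\le{\rm const}\,\sqrt Q .
\]
By (\ref{QT}), $|T|\le{\rm const}\,|T|^{1/2}$, which completes the proof of
(\ref{S}).

These results have two limits of scope.
First, the antipodal patch enters at most through its bubble.
Its larger loops are not ordered in $x$ in the same way, and they produce
logarithms that are absent here \cite{ms,hm}.
Second, at finite $N$ we have shown that each diagram (\ref{rule}) is finite
and interpolates between the two limits.
We have not shown that their sum converges at $N=1,2$.
The numerical constants above have not been optimized.

To summarize, the reduction to one dimensional motion is not peculiar to
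small $N$.
At $N\to0$ the fermion stays on one straight line.
At $N\to\infty$ it becomes a chain of particles and holes on several
straight lines, which interact only where these lines cross.
This structure sums all planar diagrams of the patch theory into a
convergent series.
The resulting Green's function has a non-negative spectral weight and a self
energy of order $\omega^{2/3}/N$.

\end{document}
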